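\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nn}{\mathbf n}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Determining the ball from the multiplicities of the Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
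We ask whether the multiplicities of the Steklov eigenvalues, without the eigenvalues themselves, single out the ball in $\R^n$, $n\ge3$. We prove that they do among domains of revolution of any topology, and in several other symmetric classes. Without any symmetry, we prove it among convex bodies near the ball whose support function is a polynomial of bounded degree. For arbitrary domains we obtain a geometric necessary condition, but the question remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Steklov multiplicities and the main results}

In this article we study how much of the shape of a domain is fixed by the degeneracies of its Steklov spectrum. Let $\Omega\subset\R^n$, $n\ge3$, be a bounded connected open set with smooth boundary $\Sigma$ and outward unit normal $\nn$, and put $d=n-1$. The Dirichlet-to-Neumann operator is
\[
\Lambda:\ u|_\Sigma\mapsto\partial_{\nn}u|_\Sigma,\qquad u\text{ harmonic in }\Omega .
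\]
We denote its \emph{distinct} eigenvalues by $0=\sigma_0<\sigma_1<\cdots$ and their multiplicities by $m_0,m_1,\dots$.

\begin{example}
For the unit ball $\sigma_k=k$, and the eigenspace is the space $\HH_k$ of spherical harmonics of degree $k$. When $n=3$ the multiplicities are $1,3,5,\dots$.
\end{example}

We will need only the leading behavior of these multiplicities.

\begin{definition}
The domain $\Omega$ is \emph{maximally degenerate} if
\begin{equation}\label{eq:MD}
\lim_{k\to\infty}k^{1-d}m_k=\frac{2}{(d-1)!}.
\end{equation}
\end{definition}

This property is invariant under translations, rotations and dilations. The question is whether it holds only for balls. It is the Steklov counterpart of Yau's question whether a metric on $\Sph^2$ with Laplace multiplicities $1,3,5,\dots$ must be round \cite{Yau,Z96}. Our first result answers it in the presence of symmetry.

\begin{thm}\label{thm:sym}
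A maximally degenerate domain $\Omega$ is a ball in each of the following cases.
\begin{enumerate}
\item $\Omega$ is invariant under all rotations about a line.
\item $n=3$, $\Sigma$ is connected, and $\Omega$ is centrally symmetric.
\item $n\neq4$, $\Omega$ is convex, and $\Omega$ is either centrally symmetric or invariant under the rotations fixing some affine subspace of codimension two.
\end{enumerate}
\end{thm}

In the first case neither convexity nor connectedness of $\Sigma$ is assumed. Our second result assumes no symmetry.

\begin{thm}\label{thm:poly}
For every $n\ge3$ and $D\in\mathbb N$ there is $\eps>0$ with the following property. Let $\Omega$ be convex with support function $1+f$, where $f$ is the restriction to $\Sph^d$ of a polynomial of degree at most $D$ and $\sup|f|<\eps$. If $\Omega$ is maximally degenerate, then it is a ball.
\end{thm}

Both theorems rest on a statement that is valid for all domains. Let $\II(v,w)=d\nn(v)\cdot w$ be the second fundamental form. For a unit tangent vector $v$ we call
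\begin{equation}\label{eq:tau}
\tau(v)=\tr\II-\II(v,v)
\end{equation}
the \emph{transversal curvature}.

\begin{thm}\label{thm:structure}
Let $\Omega$ be maximally degenerate, dilated so that $|\Sigma|=|\Sph^d|$. Then every geodesic of $\Sigma$ is closed, of length at most $2\pi$. On each component of $\Sigma$, the mean value of $\tau(\dot\gamma)$ along a closed geodesic $\gamma$ does not depend on $\gamma$.
\end{thm}

These results fall short of a complete answer. We do not know whether an arbitrary maximally degenerate domain is a ball, even if it is convex and close to a ball. In particular, our argument gives no lower bound for the number $\eps$ in Theorem~\ref{thm:poly} that is uniform in $D$.

\subsection{Strategy of the proof}

The eigenvalues are unknown, so we cannot compare heat invariants with those of a ball. We work with the unitary group $e^{it\Lambda}$ instead, using two principles.
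\begin{enumerate}
\item Eigenspaces as large as in \eqref{eq:MD} force the geodesic flow to be periodic. At a period, $e^{it\Lambda}$ is then a pseudodifferential operator.
\item The principal symbol of this operator is a phase which records the integral of $\tau$ along each closed geodesic. If the phase varied, the large eigenspaces would split.
\end{enumerate}
This gives Theorem~\ref{thm:structure}, and the rest of the proof is geometric.

On a hypersurface of revolution with closed geodesics we compare two geodesics. The mean of $\tau$ along the equator equals its value on the round sphere, while the mean along a meridian is smaller unless the hypersurface is round.

Near the sphere, the conditions of Theorem~\ref{thm:structure} hold to first order for every odd perturbation of the support function, so the obstruction appears at second order. Closedness of the geodesics lets us express the second order term through first order quantities alone. The result is an explicit quadratic form, and we show that its component of highest degree cannot vanish.

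\subsection{Literature review}

Surveys of the Steklov problem are given in \cite{GP,CGGS}. Polterovich and Sher \cite{PS} proved that the Steklov spectrum determines the ball in $\R^3$ among domains with connected boundary. Speciel \cite{Sp} extended this to all dimensions and to disconnected boundaries. He needs only that the $j$-th eigenvalues of the domain and of a ball differ by $o(j^{-1/d})$. Wang and Yun \cite{WY} treat geodesic balls in three-dimensional space forms. These arguments use the positions of the eigenvalues, through heat invariants or residues. A different characterization of the ball, by commutation of $\Lambda$ with the boundary Laplacian, is given in \cite{GKLP}.

For the Laplacian, Zelditch \cite{Z96} showed that maximal multiplicities force the geodesic flow to be periodic. On $\Sph^2$ the round metric is the only such metric of revolution, by Engman \cite{En} and Zelditch \cite{Z96}; see also \cite{Z14}. Zelditch's periodicity theorem was carried over to $\Lambda$ in \cite[Section~5]{PS}. Our Proposition~\ref{prop:closed} is that result, and we include a proof because we need the bound $2\pi$ and disconnected boundaries. As observed in \cite{PS}, periodicity alone does not identify the sphere, since there are many Zoll surfaces. To our knowledge, the results above are the first rigidity statements for Euclidean domains in dimension $n\ge3$ that use Steklov multiplicities only.

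The principle that the averaged lower order symbol governs the splitting of eigenvalue clusters is due to Weinstein \cite{W77} and Colin de Verdi\`ere \cite{CdV}, and it is applied to maximal degeneracy in \cite{Z96}. The role of odd functions in Zoll deformations goes back to Funk and Guillemin \cite{Gu}. Second order obstructions to such deformations were studied by Kiyohara \cite{Ki}.

\section{Some preliminaries on manifolds with closed geodesics}

We collect the geometric results that we will quote. The length of a closed geodesic always means its least period.

\begin{thm}\label{thm:besse}
Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$ all of whose geodesics are closed.
\begin{enumerate}
\item The geodesic flow is periodic \cite{Wa}. Its least period is the length of some closed geodesic, and is an integer multiple of the length of every closed geodesic. The group $\pi_1(M)$ is finite \cite[Theorem~7.37]{Be}.
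\item If $M$ is diffeomorphic to $\Sph^d$ and $d\ne3$, then all closed geodesics have the same length \cite{GG,RW}.
\item If all closed geodesics have length $\ell$, then $(2\pi/\ell)^d|M|/|\Sph^d|$ is an integer \cite{W74}. If in addition $M$ is a sphere, then each closed geodesic has exactly $d-1$ conjugate points in $(0,\ell)$, counted with multiplicity \cite[Chapter~7]{Be}.
\item If $M$ is diffeomorphic to $\R\mathbb P^d$ and $d\ne3$, then $M$ has constant curvature \cite{Pr,LS}.
\item If $M$ is a two-sphere of revolution, then after scaling its metric is
\begin{equation}\label{eq:zoll}
(1+h(\cos r))^2dr^2+\sin^2r\,d\theta^2,\qquad 0\le r\le\pi,
\end{equation}
where $\theta$ is the rotation angle and $h:[-1,1]\to(-1,1)$ is smooth and odd with $h(1)=0$. This follows from part (2) and \cite[Corollary~4.16]{Be}.
\end{enumerate}
\end{thm}

We also use two classical theorems. By Fenchel's theorem, a closed curve in $\R^n$ has total curvature at least $2\pi$, and equality forces the curve to be planar. By Funk's theorem, a continuous function on $\Sph^d$ whose integrals over all great circles vanish is odd.

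\section{The Dirichlet-to-Neumann operator and its wave group}

In this section $|\Sigma|=|\Sph^d|$. We identify the unit tangent and cotangent bundles, and write $\Phi_t$ for the geodesic flow and $\mu$ for the Liouville probability measure. Let $\Psi^0$ denote the classical pseudodifferential operators of order zero on $\Sigma$, and $\Delta$ the nonnegative Laplacian of $\Sigma$.

\subsection{The symbol and the return operator}

By \cite[Chapter~12, Appendix~C]{Ta},
\begin{equation}\label{eq:symbol}
\Lambda=\sqrt\Delta+Q,\qquad Q\in\Psi^0\text{ with principal symbol }-\tfrac12\tau .
\end{equation}

\begin{lmm}\label{lmm:return}
Let $\Sigma'$ be a component of $\Sigma$ on which $\Phi_T=\mathrm{Id}$, and put
\[
F(v)=\int_0^T\tau(\Phi_tv)\,dt .
\]
There is a constant $c$ with $|c|=1$ such that, for every $j\in\Z$, the operator $e^{ijT\Lambda}1_{\Sigma'}$ belongs to $\Psi^0$ and has principal symbol $u^j$ over $\Sigma'$, where $u=ce^{-iF/2}$.
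\end{lmm}

\begin{proof}
The operator $e^{iT\sqrt\Delta}1_{\Sigma'}$ belongs to $\Psi^0$, and its principal symbol over $\Sigma'$ is a constant $c$ of modulus one \cite[Section~3]{DG}. The family $W(t)=e^{-it\sqrt\Delta}e^{it\Lambda}$ satisfies
\[
W'(t)=i\,e^{-it\sqrt\Delta}Qe^{it\sqrt\Delta}\,W(t).
\]
By Egorov's theorem and \eqref{eq:symbol}, $W(t)\in\Psi^0$, and over $\Sigma'$ the principal symbol of $W(jT)$ is $e^{-ijF/2}$. Since $1_{\Sigma'}$ commutes with elements of $\Psi^0$ modulo smoothing operators, the claim follows.
\end{proof}

\subsection{Two trace formulas}

Let $B\in\Psi^0$ have principal symbol $b$. We use two standard formulas; see \cite[Sections~1 and~2]{DG} and \cite[Section~29.1]{Ho}. The first is the local Weyl law,
\begin{equation}\label{eq:weyl}
\Tr\big(B\,1_{[0,\sigma]}(\Lambda)\big)=\frac{2}{d!}\,\sigma^d\Big(\int b\,d\mu+o(1)\Big),\qquad\sigma\to\infty .
\end{equation}
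For the second, let $\rho$ be a Schwartz function with $\int\rho=1$ and $\hat\rho\in C_c^\infty(-1,1)$, and put $\rho_T(x)=T\rho(Tx)$. If no point in the microsupport of $B$ lies on a closed geodesic of length at most $T$, then
\begin{equation}\label{eq:smoothed}
\Tr\big(B\,\rho_T(\Lambda-\sigma)\big)=\frac{2}{(d-1)!}\,\sigma^{d-1}\Big(\int b\,d\mu+o(1)\Big).
\end{equation}
For small $T$ this hypothesis holds for every $B$.

We always take
\[
\rho=\frac{|\hat\chi|^2}{2\pi\|\chi\|_{L^2}^2},\qquad 0\le\chi\in C_c^\infty(-\tfrac12,\tfrac12),\quad\chi\not\equiv0 .
\]
Then $\rho\ge0$ and $\rho(0)>0$. By letting $\chi$ approach the indicator function of the interval, we can make $\rho(0)$ as close to $1/(2\pi)$ as we wish.

\section{The structure of the boundary}

In this section we prove Theorem~\ref{thm:structure}. We assume that $\Omega$ is maximally degenerate and $|\Sigma|=|\Sph^d|$. Let $P_k$ be the spectral projection for $\sigma_k$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Summing \eqref{eq:MD} and comparing with \eqref{eq:weyl} for $B=\mathrm{Id}$ gives
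\begin{equation}\label{eq:sigmak}
\sigma_k/k\to1 .
\end{equation}

\begin{lmm}\label{lmm:conc}
If $A\in\Psi^0$ has principal symbol $a$, then
\[
\limsup_{k\to\infty}k^{1-d}\|AP_k\|_2^2\ge\frac{2}{(d-1)!}\int|a|^2\,d\mu .
\]
\end{lmm}

\begin{proof}
By \eqref{eq:weyl} and \eqref{eq:sigmak},
\[
\sum_{k\le K}\|AP_k\|_2^2=\frac2{d!}K^d\Big(\int|a|^2d\mu+o(1)\Big).
\]
If the upper limit were smaller than claimed, summing over $k$ would contradict this.
\end{proof}

\begin{prop}\label{prop:closed}
Every geodesic of $\Sigma$ is closed, of length at most $2\pi$.
\end{prop}

\begin{proof}
Fix $T>2\pi$ and choose $\rho$ with $T\rho(0)>1$. The unit vectors tangent to closed geodesics of length at most $T$ form a closed set, because these lengths are bounded below. Suppose its complement is not empty, and take $A\in\Psi^0$ microsupported in the complement with $a\not\equiv0$. Since $\rho\ge0$, formula \eqref{eq:smoothed} gives
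\[
T\rho(0)\|AP_k\|_2^2\le\Tr\big(A^*A\,\rho_T(\Lambda-\sigma_k)\big)
=\frac{2k^{d-1}}{(d-1)!}\Big(\int|a|^2d\mu+o(1)\Big).
\]
This contradicts Lemma~\ref{lmm:conc}. As $T>2\pi$ was arbitrary, the proposition follows.
\end{proof}

By Theorem~\ref{thm:besse}(1), the flow is periodic on each component $\Sigma'$. Let $T$ be a period, and let $F$ and $u$ be as in Lemma~\ref{lmm:return}. The next proposition completes the proof of Theorem~\ref{thm:structure}.

\begin{prop}\label{prop:constant}
The function $F$ is constant on the unit tangent bundle of $\Sigma'$.
\end{prop}

\begin{proof}
The unit tangent bundle of $\Sigma'$ is connected, so if $F$ is not constant then $dF\ne0$ on some nonempty open set. Take $A=A1_{\Sigma'}\in\Psi^0$ with $a\not\equiv0$ supported in this set. The level sets of $F$ there have measure zero. Hence the push-forward $\nu$ of $|a|^2\mu$ under $u$ is a finite measure on the unit circle without atoms.

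For $J\in\mathbb N$ and $|\zeta|=|w|=1$, put
\[
\phi_{J,\zeta}(w)=\Big|\frac1J\sum_{j=0}^{J-1}(\bar\zeta w)^j\Big|^2 .
\]
Then $\phi_{J,\zeta}(\zeta)=1$ and $0\le\phi_{J,\zeta}(w)\le\min\big(1,4J^{-2}|w-\zeta|^{-2}\big)$. Short arcs have uniformly small $\nu$-measure, so
\[
\delta_J:=\sup_\zeta\int\phi_{J,\zeta}\,d\nu\to0\qquad\text{as }J\to\infty .
\]

Fix $T_0>0$ smaller than the length of every closed geodesic of $\Sigma$. By Lemma~\ref{lmm:return}, the operator $B_\zeta=\phi_{J,\zeta}(e^{iT\Lambda})A^*A$ belongs to $\Psi^0$ and has principal symbol $\phi_{J,\zeta}(u)|a|^2$. For fixed $J$ it is a linear combination, with bounded coefficients, of finitely many operators independent of $\zeta$. Thus \eqref{eq:smoothed} holds for $B_\zeta$ and $\rho_{T_0}$ uniformly in $\zeta$. Moreover
\[
\Tr(B_\zeta P_{k'})=\phi_{J,\zeta}(e^{iT\sigma_{k'}})\|AP_{k'}\|_2^2\ge0\qquad\text{for all }k' .
\]
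Taking $\zeta=e^{iT\sigma_k}$ and $\sigma=\sigma_k$, and keeping only the term $k'=k$ in the trace, we obtain
\[
T_0\rho(0)\|AP_k\|_2^2\le\frac{2k^{d-1}}{(d-1)!}\big(\delta_J+o(1)\big).
\]
Letting $k\to\infty$ and then $J\to\infty$ contradicts Lemma~\ref{lmm:conc}.
\end{proof}

\section{The analysis of the transversal curvature near the sphere}

\subsection{The second order term}

For $f\in C^2(\Sph^d)$ put $B_f=\nabla^2f+fI$. If $f$ is small, the convex body with support function $1+f$ has shape operator $(I+B_f)^{-1}$ at the point with normal $x\in\Sph^d$.

Let $C(s)=\cos s\,e_1+\sin s\,e_2$ be a great circle, where $e_1,e_2$ are any orthonormal vectors, and let $N=\{e_1,e_2\}^\perp$. Along $C$ we define a function $a$, an $N$-valued function $t$, and symmetric endomorphisms $E,\kappa$ of $N$ by
\begin{equation}\label{eq:firstorder}
a=-B_f(\dot C,\dot C),\qquad t=-B_f(\dot C,\cdot)|_N,\qquad E=-B_f|_N,\qquad\kappa=aI+E .
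\end{equation}
We write $\av\cdot$ for the mean over $[0,2\pi]$, and $\kappa_m,t_m$ for the Fourier coefficients. If $f$ is odd, then $\kappa$ has only odd modes and $t$ has only even modes. For odd $f$ we set
\begin{equation}\label{eq:Q}
\QQ_f(C)=\sum_{m\text{ odd}}\frac{\tr(\kappa_m\kappa_{-m})}{4-m^2}
+\frac{d-1}2\sum_{m\text{ even}}\frac{t_m\cdot t_{-m}}{1-m^2}
-\av{a\tr E-t\cdot t}.
\end{equation}
All dot products are complex bilinear. Thus $f\mapsto\QQ_f$ extends to an $SO(n)$-equivariant quadratic map from complex odd functions to functions on the space of great circles.

\begin{prop}\label{prop:second}
Let $\Omega_j$ be maximally degenerate convex domains with support functions $1+f_j$, where $f_j\in C^\infty(\Sph^d)$ has mean zero. Suppose that $\eps_j\to0$ and $f_j/\eps_j\to f$ in $C^2(\Sph^d)$. Then $f$ is odd and $\QQ_f$ is constant.
\end{prop}

\begin{proof}
We write $\eps=\eps_j$. Since $f_j$ has mean zero,
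\[
|\Sigma_j|=\int_{\Sph^d}\det(I+B_{f_j})=|\Sph^d|+O(\eps^2).
\]
After a dilation by $1+O(\eps^2)$ we may assume $|\Sigma_j|=|\Sph^d|$. The shape operator is then $I-\eps B_f+o(\eps)$.

\emph{Step 1: the moving frame.} Fix $C$. Let $\gamma$ be the unit speed geodesic of $\Sigma_j$ that starts in the direction $e_2$ at the point with normal $e_1$. Let $\nu_1,\dots,\nu_{d-1}$ be a parallel orthonormal frame of $\dot\gamma^\perp\subset T\Sigma_j$ that starts from a fixed orthonormal basis of $N$. Write
\[
\II(\dot\gamma,\dot\gamma)=1+\eps a^j,\qquad\II(\dot\gamma,\nu_\alpha)=\eps t^j_\alpha,\qquad
\II(\nu_\alpha,\nu_\beta)=\delta_{\alpha\beta}+\eps E^j_{\alpha\beta}.
\]
As vectors in $\R^n$, the frame satisfies
\begin{equation}\label{eq:frame}
\ddot\gamma=-(1+\eps a^j)\nn,\qquad\dot\nu_\alpha=-\eps t_\alpha^j\nn,\qquad
\dot\nn=(1+\eps a^j)\dot\gamma+\eps\sum_\alpha t_\alpha^j\nu_\alpha .
\end{equation}
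The functions $a^j,t^j,E^j$ are uniformly bounded. On $[0,2\pi]$ we therefore have $\nn=C+O(\eps)$, $\dot\gamma=\dot C+O(\eps)$ and $\nu_\alpha=\nu_\alpha(0)+O(\eps)$. It follows that $(a^j,t^j,E^j)\to(a,t,E)$ uniformly.

These estimates are uniform in $C$, and they give $\gamma(s)-\gamma(0)=C(s)-C(0)+O(\eps s)$. By Theorem~\ref{thm:structure} every geodesic closes with length at most $2\pi$, so all the lengths are $2\pi+O(\eps)$. For large $j$, Theorem~\ref{thm:besse}(1) shows that they are all equal. Theorem~\ref{thm:besse}(3) then shows that they equal $2\pi$.

\emph{Step 2: closing of the geodesic.} Put $p=e_2-ie_1$, and define
\[
\psi=(\dot\gamma+i\nn)\cdot p,\qquad w^j_\alpha=\eps^{-1}\nu_\alpha\cdot p .
\]
The function $\psi$ is $2\pi$-periodic and $\psi=2e^{is}+O(\eps)$, so $\av{\dot\psi/\psi}=i$. By \eqref{eq:frame},
\[
\dot\psi=i(1+\eps a^j)\psi+i\eps^2\,t^j\cdot w^j,\qquad
\dot w^j=-(\nn\cdot p)\,t^j,\qquad w^j(0)=0 .
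\]
Since $\nn\cdot p\to-ie^{is}$, we have $w^j\to w$, where $\dot w=ie^{is}t$ and $w(0)=0$. Hence
\begin{equation}\label{eq:meana}
\eps^{-1}\av{a^j}=-\av{t^j\cdot w^j/\psi}\to-\tfrac12\av{t\cdot w\,e^{-is}} .
\end{equation}
In particular $\av a=0$. But $a=-(f\circ C)''-f\circ C$, so $f$ has mean zero on every great circle. By Funk's theorem $f$ is odd.

Now $t$ has only even modes, and $we^{-is}$ equals $\sum_m t_me^{ims}/(m+1)$ plus a constant vector times $e^{-is}$. The last term does not contribute to \eqref{eq:meana}. Symmetrizing in $m$ gives
\begin{equation}\label{eq:meana2}
\eps^{-1}\av{a^j}\to-\frac12\sum_{m\text{ even}}\frac{t_m\cdot t_{-m}}{1-m^2}.
\end{equation}

\emph{Step 3: closing of the Jacobi fields.} By the Gauss equation, the curvature matrix in the Jacobi equation along $\gamma$ is $I+\eps\kappa^j$, where
\begin{equation}\label{eq:gauss}
\kappa^j=a^jI+E^j+\eps\big(a^jE^j-t^j\otimes t^j\big)\to\kappa .
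\end{equation}
Let $Y$ be the matrix solution of $\ddot Y+(I+\eps\kappa^j)Y=0$ with $Y(0)=I$ and $\dot Y(0)=iI$. Then $Y=e^{is}I+O(\eps)$ in $C^1[0,2\pi]$, so we can write $\dot YY^{-1}=iI+\eps v^j$ with $v^j$ bounded. The Jacobi equation becomes
\begin{equation}\label{eq:riccati}
\dot v^j+2iv^j+\eps(v^j)^2+\kappa^j=0 .
\end{equation}

All normal Jacobi fields are $2\pi$-periodic. Hence $Y(2\pi)$ is a rotation matrix, given by the holonomy of the frame, and $\dot Y(2\pi)=iY(2\pi)$. This has two consequences. First, $v^j(0)=v^j(2\pi)=0$. Second, $\det Y(2\pi)=1$, so $\eps\av{\tr v^j}\in i\Z$, and therefore $\av{\tr v^j}=0$ for large $j$. Taking the mean of the trace of \eqref{eq:riccati} gives
\[
\eps^{-1}\av{\tr\kappa^j}=-\av{\tr(v^j)^2}.
\]

The functions $v^j$ converge uniformly to a periodic solution $v$ of $\dot v+2iv+\kappa=0$. Thus $v_m=i\kappa_m/(m+2)$ for odd $m$. The only even mode that $v$ can have is $m=-2$, and it does not contribute to $\av{\tr v^2}$. We conclude that
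\begin{equation}\label{eq:meankappa}
\eps^{-1}\av{\tr\kappa^j}\to\sum_{m\text{ odd}}\frac{\tr(\kappa_m\kappa_{-m})}{4-m^2}.
\end{equation}

\emph{Step 4: conclusion.} We have $\tau(\dot\gamma)=d-1+\eps\tr E^j$. By \eqref{eq:gauss},
\[
\frac{\av{\tau(\dot\gamma)}-(d-1)}{\eps^2}
=\frac{\av{\tr\kappa^j}}{\eps}-(d-1)\frac{\av{a^j}}{\eps}-\av{a^j\tr E^j-t^j\cdot t^j}.
\]
By \eqref{eq:meana2} and \eqref{eq:meankappa}, the right hand side tends to $\QQ_f(C)$. By Theorem~\ref{thm:structure}, the left hand side does not depend on $C$.
\end{proof}

\subsection{The component of highest degree}

We first evaluate $\QQ$ on a highest weight vector. Put $I_l=\av{\cos^{2l}s}$, so that $I_{l-1}=\frac{2l}{2l-1}I_l$.

\begin{lmm}\label{lmm:highest}
Let $l\ge3$ be odd, let $f=(x_1+ix_3)^l$, and let $C$ be the unit circle in the $(x_1,x_2)$-plane. Then, in every dimension,
\[
\QQ_f(C)=l(l-1)^2I_{l-1}\neq0 .
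\]
\end{lmm}

\begin{proof}
Write $c=\cos s$. Let $b_m$ and $g_m$ be the Fourier coefficients of $c^l$ and $c^{l-1}$. By Lemma~\ref{lmm:binomial} in the appendix and by Parseval's identity,
\begin{equation}\label{eq:sums}
\sum\frac{b_m^2}{4-m^2}=\frac{2l+1}{(l+2)^2}I_l,\qquad
\sum\frac{g_m^2}{1-m^2}=\frac{2l-1}{l^2}I_{l-1},\qquad
\sum m^2b_m^2=\frac{l^2}{2l-1}I_l .
\end{equation}

On the tangent space of the sphere, $B_f$ is the Euclidean Hessian of $f$ minus $(l-1)fI$. It follows that
\[
a=(l-1)c^l-l(l-1)c^{l-2}\sin^2s,\qquad t=-il\,(c^{l-1})'\,e_3 .
\]
In particular $a_m=(m^2-1)b_m$. The matrix $E$ is diagonal in the basis $e_3,\dots,e_n$ of $N$, with
\[
E_{33}=(l-1)c^l+l(l-1)c^{l-2},\qquad E_{\alpha\alpha}=(l-1)c^l\quad(\alpha\ge4).
\]
We split \eqref{eq:Q} into contributions from the $d-1$ directions $e_3,\dots,e_n$. Each direction receives one copy of
\[
\Theta:=\frac12\sum\frac{t_m\cdot t_{-m}}{1-m^2}
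=\frac{l^2}2\sum\Big(1-\frac1{1-m^2}\Big)g_m^2
=\frac{l(l-1)^2}{2l-1}I_l .
\]

For the direction $e_3$, direct multiplication gives
\[
\kappa_{33}=(l-1)(l+2)c^l,\qquad aE_{33}-t\cdot t=(l+1)(l-1)^2c^{2l}.
\]
By \eqref{eq:sums}, its contribution is
\[
(l-1)^2(2l+1)I_l+\Theta-(l+1)(l-1)^2I_l=l(l-1)^2I_l+\Theta=l(l-1)^2I_{l-1}.
\]

For $\alpha\ge4$, the Fourier coefficients of $\kappa_{\alpha\alpha}$ are $\big((m^2-4)+(l+2)\big)b_m$. Its term in the first sum of \eqref{eq:Q} is therefore
\[
\sum(4-m^2)b_m^2-2(l+2)I_l+(2l+1)I_l=-\frac{(l-1)^2}{2l-1}I_l .
\]
Also
\[
-\av{aE_{\alpha\alpha}}=-(l-1)\sum(m^2-1)b_m^2=-\frac{(l-1)^3}{2l-1}I_l .
\]
These two terms add up to $-\Theta$, so the directions with $\alpha\ge4$ contribute zero.
\end{proof}

\begin{prop}\label{prop:top}
Let $f$ be an odd finite sum of spherical harmonics. If $\QQ_f$ is constant, then $f\in\HH_1$.
\end{prop}

\begin{proof}
Suppose that the highest nonzero component of $f$ is $f_l\in\HH_l$ with $l\ge3$. We complexify, and regard the polarization of $\QQ$ as an equivariant linear map on tensor products.

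By highest weight theory, $\HH_{2l}$ does not occur in $\HH_{l_1}\otimes\HH_{l_2}$ when $l_1+l_2<2l$. It occurs exactly once in $\HH_l\otimes\HH_l$, as the summand containing $(x_1+ix_3)^l\otimes(x_1+ix_3)^l$. By Lemma~\ref{lmm:highest}, $\QQ$ is nonzero on this irreducible summand, hence injective on it.

A constant function has no component of type $\HH_{2l}$. So the projection of $f_l\otimes f_l$ to this summand vanishes. Applying the multiplication map, which is also equivariant, we see that $f_l^2$ has no component in $\HH_{2l}$. Viewing $f_l$ as a homogeneous harmonic polynomial, this means that $|x|^2$ divides $f_l^2$. Since $|x|^2$ is irreducible for $n\ge3$, it divides $f_l$. This is impossible for a nonzero harmonic polynomial.
\end{proof}

\section{Determining the domain}

\subsection{Hypersurfaces of revolution}

\begin{prop}\label{prop:revolution}
Let $\Sigma'\subset\R^n$ be a closed connected embedded hypersurface that is invariant under rotations about a line. Suppose that all its geodesics are closed and that $\tau$ has the same mean along all of them. Then $\Sigma'$ is a round sphere.
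\end{prop}

\begin{proof}
The hypotheses do not depend on the orientation, so we let $\nn$ point out of the bounded region enclosed by $\Sigma'$. If $\Sigma'$ missed the axis, it would be diffeomorphic to $\Sph^1\times\Sph^{d-1}$, contrary to Theorem~\ref{thm:besse}(1). So it is generated by an arc with both ends on the axis.

The intersection of $\Sigma'$ with a three-dimensional affine subspace containing the axis is a totally geodesic two-sphere of revolution. After a dilation its metric is \eqref{eq:zoll}. The distance to the axis is then $\sin r$. Its derivative with respect to arc length along a meridian is $\cos r/(1+h)$, where $h=h(\cos r)$. In particular $1+h\ge|\cos r|$.

The hypersurface has a principal curvature $k_{\mathrm{m}}$ along the meridians, and a principal curvature $k_{\mathrm{p}}$ of multiplicity $d-1$ along the parallels. The latter satisfies
\begin{equation}\label{eq:kp}
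|k_{\mathrm{p}}|=\frac{\sqrt{(1+h)^2-\cos^2r}}{(1+h)\sin r}.
\end{equation}
The product $k_{\mathrm{m}}k_{\mathrm{p}}$ is the Gauss curvature of \eqref{eq:zoll}, which equals $(1+h(x)-xh'(x))/(1+h(x))^3$ at $x=\cos r$.

On the equator $r=\pi/2$ the distance to the axis is maximal, so $k_{\mathrm{p}}=1$. The Gauss curvature there is $1$ because $h(0)=0$, so $k_{\mathrm{m}}=1$ as well. Thus $\tau=d-1$ along the equator.

A closed meridian has length $2\pi$, and $\tau=(d-1)k_{\mathrm{p}}$ along it. Equating the two means and using \eqref{eq:kp}, we get
\begin{equation}\label{eq:meridian}
\pi=\int_0^\pi k_{\mathrm{p}}(1+h)\,dr\le\int_0^\pi\frac{\sqrt{(1+h(\cos r))^2-\cos^2r}}{\sin r}\,dr .
\end{equation}
For $x\ne0$ the function $y\mapsto\sqrt{y^2-x^2}$ is strictly concave on $[|x|,\infty)$. Hence
\[
\sqrt{(1+h(x))^2-x^2}+\sqrt{(1-h(x))^2-x^2}\le2\sqrt{1-x^2},
\]
with equality only if $h(x)=0$. Since $h$ is odd, pairing $r$ with $\pi-r$ shows that the last integral in \eqref{eq:meridian} is at most $\pi$, with equality only if $h\equiv0$. So $h\equiv0$. Equality in \eqref{eq:meridian} now gives $k_{\mathrm{p}}\equiv1$, and then $k_{\mathrm{m}}\equiv1$. Thus $\Sigma'$ is a round sphere.
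\end{proof}

\subsection{Excluding cavities}

\begin{prop}\label{prop:cavities}
If $\Omega$ is maximally degenerate and every component of $\Sigma$ is a round sphere, then $\Omega$ is a ball.
\end{prop}

\begin{proof}
Otherwise $\Omega$ is a ball of radius $R$ from which disjoint closed balls of radii $r_1,\dots,r_q<R$ have been removed, with $q\ge1$. We normalize $|\Sigma|=|\Sph^d|$, so that $R<1$.

Let $\Lambda^0$ be the direct sum of the Dirichlet-to-Neumann operators of the outer ball and of the exteriors of the small balls. Its eigenvalues are $l/R$ and $(l+d-1)/r_i$ for $l\ge0$, each contributing multiplicity $\dim\HH_l$. By elliptic boundary regularity, $K=\Lambda-\Lambda^0$ is smoothing.

Let $\lambda_j$ and $\lambda_j^0$ be the eigenvalues of $\Lambda$ and $\Lambda^0$, repeated according to multiplicity. Let $\Pi_j$ be the projection onto the orthogonal complement of the first $j-1$ eigenvectors of $\Lambda^0$. The max-min principle gives $\lambda_j\ge\lambda_j^0-\|\Pi_jK\Pi_j\|$, and the last norm tends to zero since $K$ is compact. Exchanging the two operators, we find that $\lambda_j-\lambda_j^0\to0$.

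By Dirichlet's approximation theorem there is a sequence of integers $l\to\infty$ along which $(l-1)r_i/R\to0$ modulo $1$ for every $i$. Since $0<r_i/R<1$, there is $\eta>0$ such that, for large $l$ in this sequence, $l/R$ is the only eigenvalue of $\Lambda^0$ within distance $2\eta$ of $l/R$, and its multiplicity is $\dim\HH_l$. Hence $\Lambda$ has exactly $\dim\HH_l$ eigenvalues within distance $\eta$ of $l/R$, counted with multiplicity.

Let $\sigma_k$ be one of them. By \eqref{eq:sigmak} we have $k/l\to1/R$, so \eqref{eq:MD} gives $m_k/\dim\HH_l\to R^{1-d}>1$. This contradicts $m_k\le\dim\HH_l$.
\end{proof}

\subsection{Convex domains with a circle of symmetries}

\begin{prop}\label{prop:circle}
Let $n\neq4$. If $\Omega$ is maximally degenerate, convex, and invariant under the rotations fixing $\{0\}\times\R^{n-2}$, then it is a ball.
\end{prop}

\begin{proof}
By Theorems~\ref{thm:structure} and~\ref{thm:besse}(2), all closed geodesics have the same length, which we scale to $2\pi$. Take a point of $\Sigma$ at maximal distance from $\{0\}\times\R^{n-2}$, and let $\gamma$ be its orbit. The normal $\nn$ is radial along this circle. So $\gamma$ is a closed geodesic, its radius is $1$, and $\dot\nn=\dot\gamma$.

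The normal space of $\gamma$ in $\Sigma$ is the constant space $\R^{n-2}$. By symmetry, the restriction $S$ of $\II$ to this space is a constant matrix. By the Gauss equation, the Jacobi equation along $\gamma$ is $\ddot y+Sy=0$. All its solutions are $2\pi$-periodic, so the eigenvalues of $S$ are $\omega_1^2,\dots,\omega_{d-1}^2$ with positive integers $\omega_\alpha$. The number of conjugate points in $(0,2\pi)$ is $\sum(2\omega_\alpha-1)$. By Theorem~\ref{thm:besse}(3) this number is $d-1$, so $S=I$.

Thus $\tau$ has mean $d-1$ along $\gamma$, and by Theorem~\ref{thm:structure} along every geodesic. Averaging \eqref{eq:tau} over the unit sphere in each tangent space gives
\[
(d-1)\int\II(v,v)\,d\mu=\int\tau\,d\mu=d-1 .
\]
By convexity, $\II(v,v)$ is the curvature in $\R^n$ of the geodesic with velocity $v$. By Fenchel's theorem its mean along each closed geodesic is at least $1$. So equality holds for all geodesics, and they are all planar.

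Where a planar geodesic has positive curvature, $\nn$ lies in its plane, and therefore $d\nn(v)$ is parallel to $v$. Hence every $v$ with $\II(v,v)>0$ is a principal direction. It follows that every point of $\Sigma$ is umbilic, so $\Sigma$ is a round sphere.
\end{proof}

\subsection{The proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
In case (1), each component of $\Sigma$ is invariant under the rotations. By Theorem~\ref{thm:structure} and Proposition~\ref{prop:revolution}, each component is a round sphere. Proposition~\ref{prop:cavities} finishes this case. The rotationally invariant part of case (3) is Proposition~\ref{prop:circle}.

It remains to treat central symmetry, say about the origin. The origin does not lie on $\Sigma$, for otherwise $x\mapsto-x$ would exchange the two sides of $\Sigma$ there. So this map is a free isometric involution of $\Sigma$. The quotient is diffeomorphic to $\R\mathbb P^d$. In case (3) this follows from convexity. In case (2) it holds because $\Sigma$ is an orientable surface with finite fundamental group, hence a sphere.

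All geodesics of the quotient are closed, so $\Sigma$ has constant positive curvature by Theorem~\ref{thm:besse}(4). It is then a round sphere, by Liebmann's theorem if $d=2$ and by the Gauss equation if $d\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Suppose that the theorem fails. Then there are maximally degenerate domains, none of them a ball, whose support functions are $1+f_j$ with $\deg f_j\le D$ and $f_j\to0$. After translations and dilations, $f_j$ has no component in $\HH_0\oplus\HH_1$, and $f_j\ne0$.

Put $\eps_j=\|f_j\|_{C^2}$. The $f_j$ lie in a finite dimensional space, so $\eps_j\to0$, and a subsequence of $f_j/\eps_j$ converges in $C^2$ to a nonzero $f\in\HH_2\oplus\dots\oplus\HH_D$. By Proposition~\ref{prop:second}, $f$ is odd and $\QQ_f$ is constant. This contradicts Proposition~\ref{prop:top}.
\end{proof}

\begin{remark}
The same two propositions apply to any smooth family of maximally degenerate domains through the ball. If the initial velocity of the support function is a finite sum of spherical harmonics, then it comes from a translation and a dilation. We do not know whether Proposition~\ref{prop:top} holds for all smooth odd $f$.
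\end{remark}

\appendix

\section{Two binomial identities}

We prove the identities used in \eqref{eq:sums}.

\begin{lmm}\label{lmm:binomial}
Write $\cos^ps=\sum\beta_me^{ims}$, where $m$ runs over the integers of the same parity as $p$. Then
\[
\sum\frac{\beta_m^2}{4-m^2}=\frac{2p+1}{(p+2)^2}I_p\quad(p\text{ odd}),\qquad
\sum\frac{\beta_m^2}{1-m^2}=\frac{2p+1}{(p+1)^2}I_p\quad(p\text{ even}).
\]
\end{lmm}

\begin{proof}
We have $\beta_m=2^{-p}\binom{p}{(p+m)/2}$, so $(p-m)\beta_m=(p+m+2)\beta_{m+2}$ for all $m$. Shifting the index of summation shows that, for any function $\phi$,
\[
\sum\beta_m^2\,\big[\phi(m+1)(p-m)^2-\phi(m-1)(p+m)^2\big]=0 .
\]
For odd $p$ take $\phi(j)=j/(j^2-1)$, and for even $p$ take $\phi(j)=1/j$. The bracket then equals
\[
2\Big(\frac{(p+2)^2}{4-m^2}-(2p+1)\Big)\qquad\text{and}\qquad
2\Big(\frac{(p+1)^2}{1-m^2}-(2p+1)\Big),
\]
respectively. Since $\sum\beta_m^2=I_p$, both identities follow.
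\end{proof}

\end{document}
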